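\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\bg}{\bar\gamma}

\begin{document}

\title{Equilibrium dynamics of the Dean-Kawasaki equation at large $n$:
MCT and activated relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reconsider the proposal of Kim, Kawasaki, Jacquin and van Wijland
[Phys. Rev. E {\bf 89}, 012150 (2014)] that a field theory of the
Dean-Kawasaki equation can contain mode-coupling theory and yet remain ergodic.
We find that their one-loop equations do not have this property, and we
construct equations that do. These follow from the large-$n$ saddle point of an
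$n$-component Dean-Kawasaki equation in finite dimension $d$. Their only input
is the structure factor. They preserve the fluctuation-dissipation relation,
are exact for the noninteracting gas, and give a mode-coupling theory at lowest
order. We prove that they have a solution and that no solution is arrested. For
$d\ge2$ we also prove the law that replaces the mode-coupling transition at
strong coupling: the relaxation time and the self-diffusion constant obey
$\ln\tau\simeq\gamma(0)-\inf_r\gamma(r)$ and $\ln D\simeq-\gamma(0)/2$, where
$\gamma=h-c$ is the indirect correlation function. A fractional Stokes-Einstein
relation follows, with an exponent fixed by the statics.
\end{abstract}

\maketitle

\section{Introduction}

A liquid cooled toward its glass transition slows down by many decades while
its pair structure hardly changes, and its self-diffusion decouples from its
structural relaxation \cite{BB11}. Deriving both facts from the equations of
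motion is a long-standing goal.

The standard mode-coupling theory (SMCT) \cite{goetze} describes the onset of
the slowing down, but ends in an ergodic-nonergodic (ENE) transition that is
believed to be removed by activated processes. The extensions based on current
fluctuations \cite{DM86} have been disputed \cite{CR06}. Generalized
mode-coupling hierarchies still arrest at finite order \cite{MMR06,Cang26}.
Stochastic $\beta$-relaxation theory \cite{Ri14} addresses the neighborhood of
the avoided transition, and the barrier theory of Ref.~\cite{SS03} postulates
its effective free energy. The dynamics is solvable for $d\to\infty$
\cite{MKZ16}, but there the transition is sharp, as it is in the
finite-dimensional theory of Ref.~\cite{Sz17}. Hopping does occur in
mean-field-like liquids at finite $d$ \cite{MK11,CJPZ14}. It has recently been
incorporated into their statics \cite{IZ26}, where a dynamical mean-field theory
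that includes it is singled out as an open problem.

Another route starts from the Dean-Kawasaki (DK) equation \cite{KK94,De96} and
expands it in a way that preserves the fluctuation-dissipation relation (FDR)
\cite{ABL06,KK08}. Along this route Kim, Kawasaki, Jacquin and van Wijland
\cite{KKJW} (referred to as [KKJW] below) derived one-loop equations which
reduce to the SMCT after a further approximation, and argued that these have no
ENE transition. They left open how the transition is rounded, how to respect the
noninteracting Brownian gas (NBG), and what a many-component limit would give.
An expansion around the NBG was later carried out for independent particles in
a quenched potential, but its self-consistent version again has a spurious
transition \cite{KFK20}.

In this work we first show that the one-loop equations of [KKJW] are in fact
nonergodic at strong coupling. We then replace the loop expansion by a
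large-$n$ limit at fixed $d$. The resulting equations contain the NBG and a
mode-coupling approximation, and we prove that they are always ergodic. Our main
result, Eqs.~(\ref{main1})--(\ref{main3}), gives their relaxation time and
diffusion constant at strong coupling, with the exact constants in the
exponents. The large-$n$ equations are derived by the usual saddle-point method
of field theory. The results on ergodicity and activation are proved from these
equations with no further approximation.

\section{The Dean-Kawasaki equation}

We set the temperature and the bare diffusion constant to one, and write
$\int_q=\int d^dq/(2\pi)^d$. The DK equation reads
\beq
\partial_t\rho=\nabla\cdot\Big(\rho\nabla\frac{\delta F}{\delta\rho}\Big)
+\nabla\cdot\big(\sqrt{2\rho}\,\eta\big),
\label{DK}
\eeq
where $\eta$ is a unit white noise and
$F=\int\rho(\ln\rho-1)+\frac12\int\rho\,U\!*\rho$. It describes Brownian
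particles with pair potential $U$. We write the density correlator as
$\rho_0S(k)\phi(k,t)$, with $\phi(k,0)=1$, and the self correlator as
$\phi_s(k,t)$. A tilde denotes a Laplace transform, and
\beq
\Phi(k,z)=z\tilde\phi(k,z),\qquad \Phi_s(k,z)=z\tilde\phi_s(k,z).
\eeq
The nonergodicity parameter is $\Phi(k,0^+)$.

\subsection{The one-loop theory}
\label{oneloop}

The theory of [KKJW] involves the chemical potential $K\delta\rho+\theta$, where
$K=1/\rho_0+U$ and $\theta$ is nonlinear in $\delta\rho$. Let ${\cal X}$ be its
correlation with the density, and ${\cal Z}$ its autocorrelation. Ergodicity is
inferred there from a condition $\sigma(k){\cal X}(k,\infty)=0$, with $\sigma$
linear in ${\cal X}(\cdot,\infty)$. But ${\cal X}(\cdot,\infty)=0$ satisfies
this condition for any density plateau. It only says that the chemical potential
of a frozen state is uniform. We now show that the gap cannot be closed.

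Put $\chi=\rho_0S$, $\alpha=\rho_0k^2-\tilde\Sigma_{\hat\rho\hat\rho}$ and
$\beta=1+\tilde\Sigma_{\hat\rho\hat\theta}=1-\tilde\Sigma_{\hat\theta\hat\rho}$,
where the $\Sigma$ are the self-energies of [KKJW]. Since ${\cal X}(k,0)=1$, the
first three equations of their Sec.~III\,C become
\beq\begin{split}
\alpha\tilde{\cal X}&=\beta\chi(1-\Phi),\\
z\beta\tilde{\cal X}&=\Phi-z\chi\tilde\Sigma\,(1-\Phi),\\
\alpha\tilde{\cal Z}&=1-z\beta\tilde{\cal X}.
\end{split}\label{three}\eeq
The last line is $K$ times their first equation plus their third. At one loop,
with $p=k-q$,
\beq
\Sigma\equiv-\Sigma_{\hat\theta\hat\theta}
=\frac1{2\rho_0^2}\int_qS(q)S(p)\phi(q,t)\phi(p,t).
\eeq
This integral needs a cutoff, and we restrict all wave vectors to a ball.

Consider a solution, continuous in $k$, for which $\phi\ge0$ is nonincreasing in
time and $\tilde{\cal Z}>0$, as befits equilibrium autocorrelations. If
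$\Phi<1$, the last two lines of Eq.~(\ref{three}) give
$\alpha\tilde{\cal Z}=(1-\Phi)(1+z\chi\tilde\Sigma)>0$, so $\alpha>0$. The first
line then gives $\beta\tilde{\cal X}\ge0$, and the second gives
$\Phi\ge z\chi\tilde\Sigma(1-\Phi)$. Two nonincreasing functions of $t$ are
positively correlated under the weight $ze^{-zt}dt$. Hence
\beq
\frac{\Phi(k,z)}{1-\Phi(k,z)}\ge\frac{S(k)}{2\rho_0}
\int_qS(q)S(p)\Phi(q,z)\Phi(p,z).
\label{ABL}
\eeq
Let $\kappa$ be the minimum over $k$ of the right hand side at $\Phi=1$. If
$\kappa>4$, Eq.~(\ref{ABL}) forbids $\min_k\Phi(k,z)=1/2$. This minimum is
continuous in $z$ and tends to one as $z\to\infty$, so
$\phi(k,\infty)\ge1/2$ for all $k$.

Thus every such solution is nonergodic once $\rho_0$ is small at fixed $S$, or
once the cutoff is large, even for the NBG. At $z=0^+$, equality in
Eq.~(\ref{ABL}) is the plateau equation of Andreanov, Biroli and Lef\`evre
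\cite{ABL06}, whose analysis [KKJW] had questioned.

\subsection{Generalization to $n$ components}

We give each particle a fixed charge $\xi\in\{\pm n^{-1/2}\}^n$. The $2^n$
species are equally abundant, their total density is $n\rho_0$, and they
interact through
\beq
U_{\xi\xi'}(r)=(\xi\cdot\xi')\,U(r)+W(r)/n .
\label{model}
\eeq
The density $\rho_\xi$ of each species obeys Eq.~(\ref{DK}), with independent
noises and
\beq
F=\sum_\xi\int\rho_\xi(\ln\rho_\xi-1)
+\frac12\sum_{\xi,\xi'}\int\rho_\xi\,U_{\xi\xi'}\!*\rho_{\xi'} .
\eeq
The original equation is the case $n=1$, $W=0$, with one species present. The
role of the density is played by the $n$ fields
$\rho_\mu=\sum_\xi\xi^\mu\rho_\xi$, and $S$ and $\phi$ now refer to any one of
them. The potential $W$ only serves to keep the total density uniform.

Adding components to make a closure exact is an old idea \cite{BCKM96}. Here we
do so without altering the mobility or the entropy, so that the system remains a
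collection of Brownian particles.

\section{Dynamic equations}

\subsection{Large-$n$ limit}

We write the dynamics as an integral over paths $x_i(t)$ and response fields
$p_i(t)$, with grand-canonical initial conditions and It\^o's convention. A free
path has weight $\exp[-\int dt\,(p^2+ip\cdot\dot x)]$. To each path we attach
$j=(j_1,j_2)$, with
\beq
j_1=\delta(r-x(t)),\qquad j_2=ip(t)\cdot\nabla_x\delta(r-x(t)),
\eeq
and we set $J_\mu=\sum_i\xi_i^\mu j[x_i,p_i]$. The initial Boltzmann factor and
the forces due to $U$ contribute $\exp[-\frac12\sum_\mu(J_\mu,\cU J_\mu)]$,
where
\beq
(J,\cU J)=\int_rJ_1\,U\!*J_1\big|_{t=0}+2\int_{r,t}J_2\,U\!*J_1 .
\eeq
The self-interaction $(j,\cU j)=U(0)$ is a constant. For a uniform total
density, the mean-field term $W/n$ also contributes only a constant to the
weight of a path.

We decouple the quadratic form with Gaussian fields $\Psi_\mu$ of covariance
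$\cU$. The particles are then independent, and summing over their number and
charges gives
\beq
Z=\Big\la\exp\Big[na_0\int_{\rm path}\prod_{\mu=1}^n
\cos\frac{(\Psi_\mu,j)}{\sqrt n}\Big]\Big\ra_\Psi ,
\eeq
where $na_0$ is the total activity. The product equals
$\exp[-\frac12(j,Qj)+O(1/n)]$, with $Q=n^{-1}\sum_\mu\Psi_\mu\otimes\Psi_\mu$.
The weight of $Q$ is, to leading order,
$\exp[\frac n2{\rm Tr}(\ln Q-\cU^{-1}Q)]$. The whole exponent is proportional to
$n$, and its saddle point is
\beq
Q^{-1}=\cU^{-1}+\Pi,\quad
\Pi=a_0\int_{\rm path}e^{-\frac12(j,Qj)}\,j\otimes j .
\eeq
Gaussian integration by parts relates $Q$ to the correlator
$G=\la J_\mu\otimes J_\mu\ra$ through $Q=\cU-\cU G\,\cU$. We conclude that
\beq
G=\Pi-\Pi\,\cU G ,
\label{dyson}
\eeq
and that $\Pi$ is $\rho_0$ times the correlator of $j$ for a single path with
the additional weight $\exp[\frac12(j,\cU G\,\cU j)]$.

\subsection{Equations for the correlation functions}

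By causality and the FDR of the underlying particles, $G_{22}=0$,
$G_{11}=\rho_0S\phi$ and $G_{12}=-\Theta(t)\rho_0S\,\partial_t\phi$. Define
\beq
\Gamma(x,t)=\int_q e^{iq\cdot x}\gamma(q)\phi(q,t),\quad
\gamma(q)=\rho_0U(q)^2S(q).
\label{Gamma}
\eeq
The single-path weight is then that of the Langevin equation
\beq\begin{split}
\dot X(t)={}&-\nabla V(X(t),t)+\sqrt2\,\eta(t),\\
V(x,t)={}&V_0(x,t)-\Gamma(x-X(0),t)\\
&+\int_0^tds\,\partial_t\Gamma(x-X(s),t-s),
\end{split}\label{tagged}\eeq
where $V_0$ is a centered Gaussian field with covariance
$\Gamma(x-x',|t-t'|)$. The self correlator is the average of
$e^{ik\cdot[X(t)-X(0)]}$.

The process (\ref{tagged}) is reversible, as shown in Sec.~\ref{var}. Hence
$\tilde\Pi_{12}=\rho_0(1-\Phi_s)$, and the $(1,2)$ element of
Eq.~(\ref{dyson}) reads
\beq
\frac1{S(1-\Phi)}=\frac1{1-\Phi_s}+\rho_0U .
\eeq
At $z\to\infty$, where $\Phi$ and $\Phi_s$ tend to one, this relation concerns
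the short-time response. The static element of Eq.~(\ref{dyson}) gives
separately $1/S=1+\rho_0U$. Combining the two, we obtain
\beq
\frac{\Phi(k,z)}{1-\Phi(k,z)}=S(k)\,\frac{\Phi_s(k,z)}{1-\Phi_s(k,z)} .
\label{kerr}
\eeq

Equations (\ref{Gamma}), (\ref{tagged}) and (\ref{kerr}) form a closed theory.
Two of its ingredients are known. Equation (\ref{tagged}) with the bare
correlator $\phi=e^{-k^2t/S}$ is the tracer equation of Ref.~\cite{DBJ14}, which
was studied there at weak coupling. Equation (\ref{kerr}) is Kerr's
approximation \cite{Kerr68}. Here both hold at the saddle point for any
coupling, and the bath is determined by the motion of the tracer.

\subsection{Static input}

Since $1/S=1+\rho_0U$, the direct correlation function is $c=-U$, and the
Ornstein-Zernike relation gives
\beq
\gamma=\rho_0c^2S=h-c ,
\eeq
where $h=cS$ is the total correlation function. The theory thus depends only on
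$\rho_0$ and $S$. We allow any positive isotropic $S$ such that $S-1$ is smooth
and rapidly decreasing, together with its derivatives. In real space we define
\beq
\D=\gamma(r=0),\qquad B=\gamma(0)-\inf_r\gamma(r),
\label{B}
\eeq
so that $\D\le B\le2\D$.

For the NBG we have $\gamma=0$, and $\phi=\phi_s=e^{-k^2t}$ exactly. In general
the sum rule $\partial_t\phi(k,0)=-k^2/S$ holds, the self van Hove function is
positive, and no cutoff is needed.

It remains to choose $W$. For a total density $n\varrho(r)$, the free energy per
component is, up to a linear term,
$\int\varrho\ln\varrho+\frac12{\rm Tr}\ln(1+\varrho U)
+\frac12\int\varrho\,W\!*\varrho$. The second variation of the trace term is
$-\frac12{\rm Tr}(Q_\varrho\delta\varrho)^2$, with
$Q_\varrho=U(1+\varrho U)^{-1}$. At uniform density $Q_\varrho=-h$, so
$W(r)=h(r)^2/2$ makes the uniform state locally stable. If $U(k)\ge0$, then
$0\le Q_\varrho\le U$, and $W(r)=U(r)^2/2$ makes the functional convex. The
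uniform state is then the equilibrium state at every coupling. Otherwise we
follow the uniform branch, as one does for a supercooled liquid.

\subsection{Variational form}
\label{var}

For reversible Brownian dynamics
$\phi(q,t)=\int\sigma_q(d\nu)\,e^{-\nu t}$, with $\sigma_q$ a probability
measure on $[0,\infty)$. We consider isotropic solutions of this form,
continuous in $q$. Appendix \ref{exist} shows that one exists.

Let $\omega$ be a white noise on $\mathbb R^d\times[0,1]$, with expectation
$\E$. Let $V(x)$ be the field whose Fourier transform is
$\sqrt{\gamma(q)}\int_0^1du\,\omega(q,u)$. It has covariance $\gamma(x-x')$. We
assign to the mode $(q,u)$ the rate $\nu(q,u)$, where $\nu(q,\cdot)$ is the
quantile function of $\sigma_q$. Consider the Langevin dynamics of $(X,\omega)$
with energy $\frac12\|\omega\|^2+V(X)$, with mobilities $1$ and $\nu$, started
in equilibrium. The equation for $\omega$ is linear, and solving it reproduces
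Eq.~(\ref{tagged}). The process is therefore reversible.

The bath seen from the particle has the average
\beq
\la\,\cdot\,\ra=\E[w(0)\,\cdot\,],\qquad w(x)=e^{-V(x)-\D/2}.
\eeq
Under this average $V$ is Gaussian, with covariance $\gamma$ and mean
$-\gamma(x)$. For a functional $g$ of $\omega$, let $g(x)$ be its value on the
bath seen from $x$. Then $\E[w(x)g(x)]=\la g\ra$ for every $x$. The Dirichlet
form of the observable $e^{ik\cdot X}g(X)$ is
\beq\begin{split}
\cE_k[g]&=\la|\nabla g+ikg|^2\ra+\cE_{\rm b}[g],\\
\cE_{\rm b}[g]&=\la\|\nu^{1/2}\,\delta g/\delta\omega\|^2\ra .
\end{split}\eeq
If $H_k$ is the associated nonnegative operator, then
$\phi_s=\la e^{-tH_k}1\ra$. Completing a square gives
\beq
1-\Phi_s(k,z)=\min_g\Big\{\la|1-g|^2\ra+\frac1z\cE_k[g]\Big\}.
\label{min}
\eeq
Equations (\ref{kerr}) and (\ref{min}) are the form of the theory used in all
our proofs.

The minimizer $g_*=z(z+H_k)^{-1}1$ is an average of
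$e^{ik\cdot[X(t)-X(0)]}$ at a given initial bath. Therefore
\beq
|g_*|\le1,\quad
\Phi_s=\la g_*\ra=\la|g_*|^2\ra+\frac1z\cE_k[g_*]\le1 .
\label{gstar}
\eeq
The self-diffusion constant is given by the standard formula \cite{KV86}
\beq
D=\inf_g\big\{\la|e+\nabla g|^2\ra+\cE_{\rm b}[g]\big\},
\label{Dvar}
\eeq
where $e$ is a unit vector and $g$ is real and bounded.

We pass between times and frequencies, for $\phi$ or $\phi_s$, by
\beq
\phi(t)\le\Phi(1/t),\qquad 1-\phi(t)\le2[1-\Phi(1/t)] .
\label{tz}
\eeq
These hold for each exponential $e^{-\nu t}$. Equation (\ref{kerr}) also gives
\beq
\Phi\le\max(1,S)\Phi_s,\qquad 1-\Phi\le\frac{1-\Phi_s}{\min(1,S)} .
\label{cs}
\eeq

\section{Large-$n$ theory and SMCT}

\subsection{Contact with the SMCT}

Define a memory kernel by $\Phi_s/(1-\Phi_s)=z(1+\tilde M)/k^2$. Equation
(\ref{kerr}) is then equivalent to
\beq
\partial_t\phi+\frac{k^2}{S}\phi+\int_0^tds\,M(k,t-s)\,\partial_s\phi=0 ,
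\eeq
and $\phi_s$ obeys the same equation with $S=1$. Minimizing Eq.~(\ref{min}) over
$\la g\ra$ first, we find
\beq
\frac{k^2}{1+\tilde M}=\min_{\la g\ra=0}\big\{z\la|g|^2\ra+\cE_k[1+g]\big\}.
\eeq
Let $g$ be linear in the centered modes of $V$, with amplitude $a(q,\nu)$. Using
square brackets for $\int_q\gamma(q)\int\sigma_q(d\nu)$, the functional is
\beq
\big|k-[qa]\big|^2+\big[(z+\nu+|k+q|^2)|a|^2\big].
\eeq
Its minimum is $k^2/(1+\tilde M_1)$, with
\beq
M_1=\rho_0\int_q(\hat k\cdot q)^2c(q)^2S(q)\,\phi(q,t)\,e^{-|k-q|^2t}.
\label{M1}
\eeq
Thus $\tilde M\ge\tilde M_1$. Terms of higher degree in $g$ contribute only at
order $\gamma^2$.

Replacing the free propagator in Eq.~(\ref{M1}) by $\phi_s(k-q,t)$ gives the
tagged-particle kernel of the SMCT \cite{goetze}. For our mixture it is also the
collective kernel. Indeed, $\rho_\mu$ couples to the pairs formed by another
charge density $\rho_{\mu'}$ and by
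$\sum_\xi\xi^\mu\xi^{\mu'}\rho_\xi$. At large $n$ the latter field has no direct
correlation and relaxes as $\phi_s$.

This approximation has an ENE transition. Its plateau equation is
\beq
\frac{f_s(k)}{1-f_s(k)}=\frac1{k^2}\int_q(\hat k\cdot q)^2\gamma(q)f(q)f_s(k-q),
\eeq
with $f$ related to $f_s$ by Eq.~(\ref{kerr}). At fixed $S$ the right hand side
is proportional to $\D$. For large $\D$ it exceeds the left hand side when
$f_s=1/(1+k^2)$ on a large ball and $f_s=0$ outside. Iteration then produces a
nonzero solution, and the SMCT plateau is the largest solution \cite{goetze}.

\subsection{Absence of an ENE transition}

We now show that the full theory is ergodic in every dimension and at every
coupling. Let $\ell=\int_0^\infty|\gamma(r)|dr$. For $k\ne0$ and any positive
multiple $R$ of $2\pi/|k|$, we claim that
\beq
\phi_s(k,t)\le e^{2B}\Big(\frac{4\ell}R+\frac{R^2}{4t}\Big),
\label{erg}
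\eeq
and that $\phi$ obeys the same bound times $\max(1,S)$. The choice
$R\sim t^{1/3}$ shows that both decay at least as $t^{-1/3}$.

To prove this, integrate the derivative of $e^{ik\cdot x}g(x)$ from $0$ to
$s\hat k$, multiply by $w(0)$, and average over $\omega$ and over $s\in[0,R]$.
With $\psi_s=w(-s\hat k)/w(0)$, translation invariance gives
\beq\begin{split}
\la g\ra={}&\la g\psi\ra-\int_0^R\!ds\Big(1-\frac sR\Big)e^{i|k|s}\\
&\hspace{1.8cm}\times\la\psi_s\,\hat k\cdot(\nabla g+ikg)\ra ,
\end{split}\label{flow}\eeq
where $\psi=R^{-1}\int_0^Rds\,e^{i|k|s}\psi_s$. A Gaussian integral gives
$\la\psi_s\psi_{s'}\ra=e^{\D+\lambda}$, with
$\lambda=\gamma(s-s')-\gamma(s)-\gamma(s')\le2B-\D$. In particular
$\la\psi_s^2\ra\le e^{2B}$.

Because $e^{i|k|s}$ integrates to zero, we may replace $e^{\D+\lambda}$ by
$e^\D(e^\lambda-1)$ in $\la|\psi|^2\ra$. The modulus of this quantity is at most
$e^{2B}|\lambda|$, so $\la|\psi|^2\ra\le4\ell e^{2B}/R$. Equation (\ref{flow})
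and the Cauchy-Schwarz inequality then give
\beq
|\la g\ra|^2\le e^{2B}\Big(\frac{4\ell}R+\frac{zR^2}4\Big)
\Big(\la|g|^2\ra+\frac{\cE_k[g]}z\Big).
\eeq
Taking $g=g_*$ and using Eqs.~(\ref{gstar}), (\ref{tz}) and (\ref{cs}) proves
the claim.

Similarly $1=\E[e\cdot(e+\nabla g)]$ implies
$1\le\E[1/w]\,\la|e+\nabla g|^2\ra$. Hence $D\ge e^{-\D}>0$.

\section{Activated relaxation}

We now determine what replaces the arrested phase of the SMCT. We fix $S\ne1$
and let $\rho_0\to0$. For a given potential, this means lowering the temperature
in proportion to $\rho_0$. Then $\D\propto1/\rho_0$ diverges, while
$\bg=\gamma/\D$ and $B/\D$ stay fixed.

We shall prove the following for every solution, every $k\ne0$ and every
$\delta>0$. For large $\D$, in any dimension,
\beq
1-\phi(k,t)\le C\,\frac{1+k^2}{\D}\quad\text{if }t\le e^{B-\delta\D}.
\label{main1}
\eeq
For $d\ge2$, as $\D\to\infty$,
\beq
\phi(k,t)\to0\quad\text{if }t\ge e^{B+\delta\D},
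\label{main2}
\eeq
\beq
D=e^{-\D/2+o(\D)} .
\label{main3}
\eeq
Equations (\ref{main1}) and (\ref{main2}) hold for $\phi_s$ as well. The letter
$C$ denotes constants that do not depend on $\D$. In Eq.~(\ref{main1}) and its
proof, they do not depend on $k$ or $z$ either.

If $\tau$ is defined by $\phi(k,\tau)=1/e$, these statements give
\beq\begin{split}
\ln\tau&\simeq\gamma(0)-\inf_r\gamma(r),\qquad D=\tau^{-\zeta+o(1)},\\
\zeta&=\frac{\gamma(0)}{2[\gamma(0)-\inf_r\gamma(r)]}.
\end{split}\label{law}\eeq

The picture behind them is simple. A typical particle sits in a well of shape
$-\gamma(r)$, whose rim lies a height $B$ above its bottom. Diffusion is carried
by a fraction $e^{-\D/2}$ of the particles, those with $V\simeq0$. Such
estimates are familiar for frozen Gaussian landscapes and trap models
\cite{trap,DDH07}. Here, however, the landscape relaxes together with the
particles, and we must show that it outlives the escape.

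\subsection{Persistence of the plateau}

Given $z$, let $V_<$ be the part of $V$ made of the modes with $\nu\le z$. Let
$\gamma_<$ be its covariance, $\D_<$ its variance, and
$w_<=e^{-V_<-\D_</2}$. Put $v=V_</\D$. For functionals of $v$, the average
$\la\cdot\ra$ can be computed with $w_<$ in place of $w$. Define the relaxed
fraction of the bath,
\beq
\cR(z)=\frac1\D\int_q\gamma(q)[1-\Phi(q,z)] .
\eeq
Since $\nu/(z+\nu)>1/2$ for $\nu>z$,
\beq
|\gamma(x)-\gamma_<(x)|\le\D-\D_<\le2\D\,\cR(z).
\label{slow}
\eeq
A unit shift of $\omega$ changes $v$ by at most $\D^{-1/2}$ at any point. So if
$g$ is a Lipschitz functional of $v$, with constant $\Lambda$ in the supremum
norm, then
\beq
\cE_{\rm b}[g]\le z\Lambda^2/\D .
\label{lip}
\eeq

Take $\delta\le1$, $\eps=\delta/6$ and $z\ge e^{-B+\delta\D}$. The key step is
the implication
\beq
\cR(z)\le\frac\eps4\ \Longrightarrow\ 1-\Phi_s(k,z)\le C\,\frac{1+k^2}\D .
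\label{boot}
\eeq
We prove it with a trial function that follows the center of the well rather
than the particle.

Choose $0<r_1<r_2$ such that $\bg\le\inf\bg+\eps$ on the shell
$r_1\le|x|\le r_2$. Let $\chi_0$ be a smooth radial cutoff, equal to $1$ inside
the shell and to $0$ outside it. The weight
\beq
a(y)=\Big[2\eps-\sup_{|x|\le r_2}|v(y+x)+\bg(x)|\Big]_+
\eeq
detects a well at $y$. Define
\beq\begin{split}
A(x)&=\int dy\,a(y)\chi_0(x-y),\\
Y(x)&=\frac1{A(x)}\int dy\;y\,a(y)\chi_0(x-y),\\
e^{ik\cdot x}g(x)&=\vartheta(A(x))\,e^{ik\cdot Y(x)} .
\end{split}\eeq
Here $\vartheta(A)$ is $0$ for $A\le A_0$, is $1$ for $A\ge2A_0$, and is linear
in between. To fix $A_0$, choose $r_3\le r_1$ so that translations by at most
$r_3$ change $\bg$ by at most $\eps/2$. Let $2A_0$ be $\eps$ times the volume of
the ball of radius $r_3$.

The functional $g$ depends on $v$ in the ball of radius $2r_2$. Its Lipschitz
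constant is at most $C(1+|k|)$, because $A\ge A_0$ wherever $g\ne0$. We bound
the three terms of Eq.~(\ref{min}) in turn.

(i) Under $\la\cdot\ra$ the mean of $v$ is the even function
$\bar v=-\gamma_</\D$. By Eq.~(\ref{slow}) it is within $\eps/2$ of $-\bg$. At
$v=\bar v$, the weight $a$ is even and is at least $\eps$ for $|y|\le r_3$. Hence
$A(0)\ge2A_0$, $Y(0)=0$ and $g=1$. Moreover
$\la\sup|v-\bar v|^2\ra\le C/\D$ on the ball, by Jensen's inequality, since
$V_<$ is a conditional expectation of $V$. Therefore
$\la|1-g|^2\ra\le C(1+k^2)/\D$.

(ii) Equation (\ref{lip}) gives $\cE_{\rm b}[g]/z\le C(1+k^2)/\D$.

(iii) The functions $A$ and $Y$ vary with $x$ only through $\nabla\chi_0$, so
\beq
|\nabla g+ikg|^2\le C(1+k^2)\int_{\rm shell}dy\;1_{a(y)>0}.
\eeq
If $a(y)>0$ with $y$ in the shell, then $v(y)\le-1+2\eps$ and
$v(0)\ge-\bg(y)-2\eps$. It follows that $w_<(0)\le e^{-B+5\eps\D}w_<(y)$. Since
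$\E w_<(y)=1$,
\beq
\frac1z\la|\nabla g+ikg|^2\ra\le C(1+k^2)e^{-\eps\D}.
\eeq
This completes the proof of Eq.~(\ref{boot}).

We now use self-consistency. By Eq.~(\ref{cs}), the conclusion of
Eq.~(\ref{boot}) implies
\beq
\cR(z)\le C\int_q\frac{\bg(q)(1+q^2)}{\D\min(1,S(q))}\le\frac{C}\D .
\label{Rsmall}
\eeq
For large $\D$ this is strictly less than $\eps/4$. The function $\cR$ is
continuous and vanishes as $z\to\infty$, so it cannot reach $\eps/4$ for
$z\ge e^{-B+\delta\D}$. Equations (\ref{boot}) and (\ref{Rsmall}) thus apply in
this whole range. With Eqs.~(\ref{tz}) and (\ref{cs}), this proves
Eq.~(\ref{main1}).

\subsection{Decay of the plateau}

Take $d\ge2$, $\delta\le1$, $\eps=\delta/4$ and $z=e^{-B-\delta\D}$. By
Eqs.~(\ref{tz}) and (\ref{cs}) it suffices to show that $\Phi_s(k,z)\to0$.
Introduce an independent uniform phase $\theta$, included from now on in all
averages, and set
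\beq
f(x)={\rm Re}\big[e^{i(\theta+k\cdot x)}g_*(x)\big].
\eeq
This field is jointly stationary with $V$. Equation (\ref{gstar}) gives
$|f|\le1$, $\la|\nabla f|^2\ra\le z$ and $\Phi_s=2\la f(0)\cos\theta\ra$.

The gradient of $f$ is poorly controlled on the rare high peaks of $V$. We
therefore use the median $m(x)$ of $f$ over the ball of radius $L$ about $x$.
Appendix \ref{gauss} shows that, for a suitable fixed $L$ and all $|u|\le1$,
there is an event ${\cal G}$ of probability at least $1-e^{-2\D}$ such that
\beq
\E\big[1_{\cal G}|m(u)-m(0)|^2\big]\le Ce^{(\frac12+\eps)\D}\la|\nabla f|^2\ra .
\label{median}
\eeq

We first compare $f(0)$ with $m(0)$. Let ${\cal T}$ be the event that
$|V+\gamma|\le\eps\D$ on the ball of radius $L$. Its probability under
$\la\cdot\ra$ tends to one, and on it $w(0)\le e^{B+2\eps\D}w(x)$ throughout the
ball. At least half of the points $y$ of the ball satisfy
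$|f(y)-f(0)|\ge|m(0)-f(0)|$. Integrating $\nabla f$ along $[0,y]$ and using
stationarity, we get
\beq
\la1_{\cal T}|f(0)-m(0)|^2\ra\le2L^2e^{B+2\eps\D}z\to0 .
\eeq
Consequently $\Phi_s=2\,\E[\psi(0)m(0)]+o(1)$, where now
\beq\begin{split}
\psi(x)&=\psi_0(x)\cos(\theta+k\cdot x),\\
\psi_0(x)&=w(x)\,1_{V(x)\ge-(1+\eps)\D}.
\end{split}\eeq

Next we show that $m$ is too smooth to correlate with $\psi$. By
Eq.~(\ref{median}), $\E|m(u)-m(0)|^2\le\eta_0$ for $|u|\le1$, with
\beq
\eta_0=Ce^{(\frac12+\eps)\D}z+4e^{-2\D}.
\eeq
Let $P(q)=1+\min(q^2,1)/\eta_0$. Averaging over $u$ shows that the integral of
$P$ against the spectral measure of $m$ is at most $C$.

We have $\E\psi_0\le1$ and $\E\psi_0^2\le\max\psi_0\le e^{(1/2+\eps)\D}$. Since
$\psi_0(x)$ is a function of $V(x)$, the Hermite expansion bounds its connected
correlation by $|\bg(x)|\,\E\psi_0^2$. The spectral measure of $\psi$ thus
consists of atoms at $\pm k$, of total mass at most one, and of a density whose
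maximum and integral are at most $Ce^{(1/2+\eps)\D}$. The Cauchy-Schwarz
inequality with weights $P$ and $1/P$ gives, for $d\ge2$,
\beq
|\E\,\psi m|^2\le C\eta_0\Big[\frac1{\min(k^2,1)}
+e^{(\frac12+\eps)\D}\ln\frac1{\eta_0}\Big].
\eeq
Because $B\ge\D$, we have
$\eta_0e^{(1/2+\eps)\D}\le Ce^{-\delta\D/2}$, while $\ln(1/\eta_0)=O(\D)$. The
right hand side tends to zero, which proves Eq.~(\ref{main2}).

\subsection{Self-diffusion}

Fix a small $\eps>0$. We first bound $D$ from below. For $g$ in
Eq.~(\ref{Dvar}), apply Eq.~(\ref{median}) to $f(x)=e\cdot x+g(x)$, whose
gradient is stationary. The field $m(x)-e\cdot x$ is stationary and bounded, so
$\E[m(e)-m(0)]=1$.

The event ${\cal G}$ contributes at most
$Ce^{(1/4+\eps/2)\D}\la|\nabla f|^2\ra^{1/2}$ to this expectation. On its
complement ${\cal G}^c$, the increment of $m$ is still bounded by $C$ times an
average of $|\nabla f|$ along segments (Appendix \ref{gauss}). As
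$\E w^{-2}=e^{3\D}$, H\"older's inequality gives
\beq
\E\big[1_{{\cal G}^c}|\nabla f(x)|\big]\le
\la|\nabla f|^2\ra^{1/2}\big(e^{-2\D}e^{3\D}\big)^{1/4}.
\eeq
Adding the two contributions, we find $D\ge C^{-1}e^{-(1/2+\eps)\D}$.

For the upper bound we construct a coordinate that is almost constant inside the
wells. Define $v$ with $z=e^{-3\D/4}$. Equations (\ref{slow}) and
(\ref{Rsmall}), with $\delta=1/4$, give $\D-\D_<\le C$. Take $N$ and $r_0$ from
Appendix \ref{gauss}, and now $L=4Nr_0$. Let $b(y)$ be the maximum of
$\min_i[-v(x_i)]$ over $N$ points within distance $L$ of $y$ and mutually at
least $r_0$ apart. Set
\beq
s(y)=\min\Big\{1,\Big[-\frac{v(y)}\eps-2\Big]_+,
\Big[2-\frac{b(y)}\eps\Big]_+\Big\}.
\eeq
Let ${\rm dist}$ be the distance defined by the line element $e^{-\D s}|dy|$.

If $y$ is in the closure of $\{s>0\}$, then $b(y)\le2\eps$. Within distance $L$
of $y$, the set $\{s>0\}$ is then covered by fewer than $N$ balls of radius
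$r_0$. Moving a Euclidean distance $L$ from $y$ therefore costs at least
$L-2Nr_0=L/2$. Outside $\{s>0\}$ the metric is Euclidean. Cutting a path into
such pieces gives ${\rm dist}(x,x')\ge(|x-x'|-L)/2$.

Now define
\beq
e\cdot x+g(x)=\inf_{x'}\big[e\cdot x'+4\,{\rm dist}(x,x')\big].
\eeq
Then $g$ is stationary, $-L\le g\le0$, and $|e+\nabla g|\le4e^{-\D s}$. Only
paths of cost at most $L/2$ matter in the infimum, and they stay within $2L$ of
$x$. Changing $v$ by at most $\lambda$ changes the logarithm of the line element
by at most $\D\lambda/\eps$. So $g$ has Lipschitz constant at most $C\D$, and
Eq.~(\ref{lip}) gives $\cE_{\rm b}[g]\le Cz\D$.

Finally, $s(0)=1$ unless $v(0)>-3\eps$ or $b(0)>\eps$. On the first event
$w_<(0)\le e^{3\eps\D-\D_</2}$. By Appendix \ref{gauss}, the second has
probability under $\la\cdot\ra$ at most $(e^{-2\D}\E w^2)^{1/2}=e^{-\D/2}$.
Hence
\beq
D\le16\la e^{-2\D s(0)}\ra+Cz\D\le Ce^{-(\frac12-3\eps)\D}.
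\eeq
As $\eps$ is arbitrary, the two bounds prove Eq.~(\ref{main3}).

\section{Discussion and conclusion}

\subsection{Discussion}

The large-$n$ theory differs from the loop expansion in what it makes Gaussian.
The potential felt by a particle is Gaussian, but the motion of the particle in
it is kept exactly. The particle can therefore cross a barrier of finite height,
an effect of order $e^{-B}$ that is invisible in any expansion in $1/\D$ about
the cage. In infinite dimension the barrier itself diverges, which is why
hopping is absent there.

[KKJW] asked whether a many-component DK equation could have the SMCT as its
limit. For the generalization (\ref{model}) it does not. The mode-coupling
kernel is correct at first order in $\gamma$, but the limit is ergodic. Deep in
the arrested phase of the SMCT, the plateau survives for a time $e^B$ and no
longer. That Brownian particles keep diffusing is known rigorously for a broad
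class of potentials \cite{Os98}. What we add is a closed theory in which the
rates of diffusion and of collective relaxation can both be computed.

Several limitations should be stated. We have not proved the convergence of the
finite-$n$ dynamics to the saddle point, and $n\to\infty$ is taken before the
long-time and strong-coupling limits. We have not proved uniqueness, although
our bounds hold for every solution. Equations (\ref{main1})--(\ref{main3}) fix
the exponents only to leading order, and do not describe the crossover near the
mode-coupling transition. Hard cores are excluded by our smoothness assumption.

For a one-component liquid, Eqs.~(\ref{Gamma}), (\ref{tagged}) and (\ref{kerr})
are an approximation. Their collective kernel has the tagged-particle vertex in
place of the symmetrized one-component vertex. The barrier $B$ also involves a
single particle and no growing length. Cooperative effects must be sought in the
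corrections in $1/n$.

\subsection{Conclusion}

We have shown that the FDR-preserving one-loop theory of the DK equation does
not remove the ENE transition, and that the large-$n$ theory does. The latter is
closed, requires only the structure factor, and is exact for the NBG. In
$d\ge2$ it replaces dynamical arrest by activated relaxation and a fractional
Stokes-Einstein relation. Both the barrier and the exponent are given, in
Eq.~(\ref{law}), by the indirect correlation function.

\appendix

\section{Derivation of Eq.~(\ref{median})}
\label{gauss}

We use the Borell-TIS inequality \cite{AT07}. If a centered Gaussian family has
an almost surely finite supremum and variances at most $\sigma^2$, its supremum
exceeds its mean by $\lambda$ with probability at most
$e^{-\lambda^2/2\sigma^2}$.

Choose an integer $N\ge10/\eps^2$, and $r_0$ such that $|\bg(r)|\le1/N$ for
$r\ge r_0$. For $N$ points mutually at least $r_0$ apart, $\sum_iV(x_i)$ has
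variance at most $2N\D$. Its supremum over such points in a fixed ball has mean
$O(\sqrt\D)$. The probability that the ball contains $N$ such points, all with
$V>\eps\D$, is therefore at most
\beq
\exp\big[-N\eps^2\D/4+O(\sqrt\D)\big]\le e^{-2\D}
\eeq
for large $\D$. The same holds for $-V$ and $\pm V_<$, whose variances and
expected suprema are no larger. When no such points exist, a maximal separated
subset shows that the set $\{V>\eps\D\}$ in the ball is covered by fewer than
$N$ balls of radius $r_0$. Let ${\cal G}$ be this event for the ball of radius
$L+1$.

Draw $y$ and $y'$ independently and uniformly in the balls of radius $L$ about
$0$ and $u$. For $d\ge2$, the probability that the segment $[y,y']$ meets a
given ball of radius $r_0$ tends to zero as $L\to\infty$, uniformly in the
position of that ball. Fix $L$ so that it is less than $1/(8N)$.

By the definition of a median,
\beq
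|f(y)-f(y')|\ge|m(u)-m(0)|
\label{quarter}
\eeq
for at least a quarter of the pairs. Thus $|m(u)-m(0)|$ never exceeds $4(2L+1)$
times the average of $|\nabla f|$ along the segments. On ${\cal G}$, at least an
eighth of the pairs satisfy Eq.~(\ref{quarter}) and also have $V\le\eps\D$ along
the whole segment. There $w\ge e^{-(1/2+\eps)\D}$, so
\beq
|m(u)-m(0)|^2\le8(2L+1)^2e^{(\frac12+\eps)\D}\;\overline{w|\nabla f|^2},
\eeq
where the bar averages over the pairs and along the segments. Taking the
expectation and using stationarity gives Eq.~(\ref{median}).

\section{Existence of a solution}
\label{exist}

Let ${\cal K}$ be the set of isotropic functions
$\Phi_s(k,z)=\int\sigma^s_k(d\nu)\,z/(z+\nu)$, where $\sigma_k^s$ is a
probability measure on $[0,\infty)$ with mean at most $k^2$, and which are
Lipschitz in $k$ with constant $2/\sqrt z$. This set is convex, and compact for
locally uniform convergence. We apply the Schauder-Tychonoff theorem to the map
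given by Eq.~(\ref{kerr}) followed by Eq.~(\ref{min}).

A nonzero function is Stieltjes if and only if its reciprocal is a complete
Bernstein function (Theorem 7.3 of Ref.~\cite{SSV12}). Hence $z/\Phi_s-z$ is
complete Bernstein, with limit at most $k^2$ at infinity. Equation (\ref{kerr})
reads $z/\Phi=z+(z/\Phi_s-z)/S$. It therefore defines a probability measure
$\sigma_k$ with mean at most $k^2/S$, and
$\nu(q,u)\le q^2/[S(q)(1-u)]$.

The output of Eq.~(\ref{min}) has mean rate $\cE_k[1]=k^2$. We also have
$\cE_{k'}[g]^{1/2}\le\cE_k[g]^{1/2}+|k-k'|\la|g|^2\ra^{1/2}$. Testing with $g_*$
shows that $(1-\Phi_s)^{1/2}$ is Lipschitz with constant $1/\sqrt z$. So
${\cal K}$ is mapped into itself.

To prove continuity, expand $g$ in Wiener chaos for the Gaussian average
$\la\cdot\ra$, which does not depend on $\nu$. On the chaos of order $l$, the
form $\cE_{\rm b}$ is multiplication by $\nu_1+\dots+\nu_l$. The operator
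$\nabla$ is multiplication by $i(q_1+\dots+q_l)$, plus an annihilation operator
of norm at most $C\sqrt l$ that comes from the nonzero mean of $V$. A piecewise
linear cutoff on $l$ at scale $l_0$ has a commutator of norm $O(l_0^{-1/2})$
with $\nabla$. It follows that finite expansions are dense in the form domain.
We may further restrict their kernels to bounded $q_i$, with $u_i$ bounded away
from $1$. Call this class ${\cal D}$.

If a sequence converges in ${\cal K}$, the measures $\sigma_q$ converge weakly.
The rates $\nu(q,u)$ then converge almost everywhere, and boundedly on the
support of each element of ${\cal D}$. Testing Eq.~(\ref{min}) on ${\cal D}$
shows that the upper limit of the minima is at most the limiting minimum.
Conversely, the minimizers have a weakly convergent subsequence. The terms of
Eq.~(\ref{min}) that do not contain $\nu$ are weakly lower semicontinuous. So is
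the bath term along this sequence, on each of the above supports and hence on
their union. The minima therefore converge, the map is continuous, and it has a
fixed point.

\begin{thebibliography}{99}

\bibitem{BB11} L. Berthier and G. Biroli, Rev. Mod. Phys. {\bf 83}, 587 (2011).

\bibitem{goetze} W. G\"otze, {\it Complex Dynamics of Glass-Forming Liquids}
(Oxford University Press, 2009).

\bibitem{DM86} S. P. Das and G. F. Mazenko, Phys. Rev. A {\bf 34}, 2265 (1986);
W. G\"otze and L. Sj\"ogren, Z. Phys. B {\bf 65}, 415 (1987).

\bibitem{CR06} M. E. Cates and S. Ramaswamy, Phys. Rev. Lett. {\bf 96}, 135701
(2006).

\bibitem{MMR06} P. Mayer, K. Miyazaki, and D. R. Reichman, Phys. Rev. Lett.
{\bf 97}, 095702 (2006).

\bibitem{Cang26} H. Cang, arXiv:2611.11806.

\bibitem{Ri14} T. Rizzo, EPL {\bf 106}, 56003 (2014).

\bibitem{SS03} K. S. Schweizer and E. J. Saltzman, J. Chem. Phys. {\bf 119},
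1181 (2003).

\bibitem{MKZ16} T. Maimbourg, J. Kurchan, and F. Zamponi, Phys. Rev. Lett.
{\bf 116}, 015902 (2016).

\bibitem{Sz17} G. Szamel, Phys. Rev. Lett. {\bf 119}, 155502 (2017).

\bibitem{MK11} R. Mari and J. Kurchan, J. Chem. Phys. {\bf 135}, 124504 (2011).

\bibitem{CJPZ14} P. Charbonneau, Y. Jin, G. Parisi, and F. Zamponi, Proc. Natl.
Acad. Sci. USA {\bf 111}, 15025 (2014).

\bibitem{IZ26} H. Ikeda and F. Zamponi, arXiv:2607.26793.

\bibitem{KK94} K. Kawasaki, Physica A {\bf 208}, 35 (1994).

\bibitem{De96} D. S. Dean, J. Phys. A {\bf 29}, L613 (1996).

\bibitem{ABL06} A. Andreanov, G. Biroli, and A. Lef\`evre, J. Stat. Mech. (2006)
P07008.

\bibitem{KK08} B. Kim and K. Kawasaki, J. Stat. Mech. (2008) P02004.

\bibitem{KKJW} B. Kim, K. Kawasaki, H. Jacquin, and F. van Wijland, Phys. Rev. E
{\bf 89}, 012150 (2014). We refer to the preprint, arXiv:1307.1359.

\bibitem{KFK20} B. Kim, M. Fuchs, and V. Krakoviack, arXiv:1909.09386.

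\bibitem{BCKM96} R. H. Kraichnan, J. Math. Phys. {\bf 2}, 124 (1961);
J.-P. Bouchaud, L. Cugliandolo, J. Kurchan, and M. M\'ezard, Physica A
{\bf 226}, 243 (1996).

\bibitem{DBJ14} V. D\'emery, O. B\'enichou, and H. Jacquin, New J. Phys.
{\bf 16}, 053032 (2014); D. S. Dean and V. D\'emery, J. Phys.: Condens. Matter
{\bf 23}, 234114 (2011).

\bibitem{Kerr68} W. C. Kerr, Phys. Rev. {\bf 174}, 316 (1968).

\bibitem{KV86} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104}, 1
(1986); A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys.
{\bf 55}, 787 (1989).

\bibitem{trap} H. B\"assler, Phys. Rev. Lett. {\bf 58}, 767 (1987); J. C. Dyre,
Phys. Rev. Lett. {\bf 58}, 792 (1987); C. Monthus and J.-P. Bouchaud, J. Phys. A
{\bf 29}, 3847 (1996).

\bibitem{DDH07} D. S. Dean, I. T. Drummond, and R. R. Horgan, J. Stat. Mech.
(2007) P07013. For the percolation picture, see V. Ambegaokar, B. I. Halperin,
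and J. S. Langer, Phys. Rev. B {\bf 4}, 2612 (1971).

\bibitem{Os98} H. Osada, Probab. Theory Relat. Fields {\bf 112}, 53 (1998).

\bibitem{AT07} R. J. Adler and J. E. Taylor, {\it Random Fields and Geometry}
(Springer, 2007), Theorem 2.1.1.

\bibitem{SSV12} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, {\it Bernstein
Functions}, 2nd ed. (De Gruyter, 2012).

\end{thebibliography}

\end{document}
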